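\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,indentfirst}

\newcommand{\w}{\wedge}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\zL}{\Lambda}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\fin}{\quad\rule{1.5mm}{2.5mm}\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\begin{document}

\title{$r$-matrix induced tensors, Gaudin operators, and\\ resonances in quadratic Poisson cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

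\begin{abstract}
We prove that, in any dimension, the formal Poisson cohomology of a quadratic tensor induced by a classical $r$-matrix is the symmetric-group invariant part of a single Koszul homology, that of a family of commuting Gaudin operators. This removes the relative cohomology, the connecting map, and the commutativity hypothesis from the decomposition theorem of Ammar, Kass, Masmoudi and Poncin. We establish a Jordan decomposition of classical $r$-matrices and deduce that the cohomology is nonzero in a given degree if and only if that degree carries an arithmetic resonance. For the tensors built from the powers of a cyclic matrix, we bound the cohomology from below at each resonance, characterize equality by a rank condition, and give the Betti numbers in that case. Generically, the condition holds at all resonances but possibly one. The resonances it leaves out include Nagata's rings of invariants.
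\end{abstract}

\section{Introduction}

A bivector field $\zL$ is Poisson when its Schouten-Nijenhuis square vanishes, and $\p_{\zL}=[\zL,.]$ is then a differential on multivector fields. The resulting Lichnerowicz-Poisson (LP) cohomology \cite{Li} records the Casimir functions, the outer symmetries, and the deformations of $\zL$. It is hard to compute when the rank of $\zL$ is not constant, and quadratic tensors are a basic test case.

Most explicit results on these tensors concern the plane, \cite{Na}, or three-space, \cite{Pi}, \cite{MP}, \cite{AP}, \cite{TWZ}, where the Dufour-Haraki classification ({\small DHC}) \cite{DH} is available. In arbitrary dimension, the diagonal tensors $\sum_{i<j}\lambda_{ij}x_ix_j\p_i\w\p_j$ are completely understood, \cite{Mo}, \cite{Ho}. Beyond them, the closest work is that of Ammar, Kass, Masmoudi and Poncin \cite{AKMP}. It deals with the strongly $r$-matrix induced ({\small SRMI}) tensors of the form
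\begin{equation}\label{srmi}
\zL=\sum_{i<j}\alpha^{ij}Y_i\w Y_j,
\end{equation}
where $Y_1,\ldots,Y_n$ are commuting linear vector fields of $\R^n$ and $Y_1\w\ldots\w Y_n\neq0$. The main theorem of \cite{AKMP} assembles the formal LP-cohomology from a Koszul cohomology, a relative cohomology, and a connecting homomorphism. Only the first ingredient is analysed in general. The other two are found case by case in $\R^3$.\\

In this paper, we study the LP-cohomology of all the quadratic tensors that come from a classical $r$-matrix. The underlying vector fields need not commute, span the tangent space, or preserve the tensor.

Section 2 shows that every classical $r$-matrix of $\op{gl}(n,\C)$ is the sum of a diagonal $r$-matrix and a nilpotent one that commutes with it, see Theorem \ref{Jordan}. This restricts the tensors that are $r$-matrix induced, a question raised in \cite{MMR} and \cite{AKMP}.

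In Section 3, we identify the whole LP-cohomology with the invariant part of one Koszul homology, see Theorem \ref{Koszul}. We then determine exactly the degrees in which it is nonzero, and bound its dimension, see Theorem \ref{Support}.

Section 4 returns to commuting vector fields. When they are the powers of a cyclic matrix, of any size and with any Jordan blocks, Theorem \ref{Cyclic} gives a lower bound for the cohomology at each resonance, a necessary and sufficient condition for equality, and the Betti numbers in that case. Corollary \ref{Generic} treats generic coefficients, and Proposition \ref{Tame} gives a formula for other commuting families.

In Section 5, we apply these results to the structures $\zL_3$, $\zL_9$ and $\zL_{10}$ of the {\small DHC}, and correct the cohomology of $\zL_9$ listed in \cite{AKMP}.

We do not obtain a closed formula at every resonance. Section 6 says what remains, and shows that it contains the interpolation problem for multiple points of projective space.

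\section{Normal form of $r$-matrix induced Poisson structures}

\subsection{Notations}

We work over $\C$. Complexification preserves the dimensions of cohomology spaces, so all statements on these dimensions also apply to real tensors.

Let $W$ be the space of linear functions on $\C^n$. We identify the Lie algebra $\g$ of linear vector fields with $\op{End}(W)$, so that $\op{div}Y=\op{tr}Y$. A skew-symmetric tensor $r=\sum\alpha^{ab}Y_a\otimes Y_b\in\g\w\g$ defines the quadratic bivector field $Jr=\frac12\sum\alpha^{ab}Y_a\w Y_b$. It is a {\it classical $r$-matrix} if $[r,r]=0$, or, equivalently, if
$$\op{CYB}(r):=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0.$$
The tensor $Jr$ is then Poisson, and is called {\it $r$-matrix induced}. The {\it carrier} of $r$ is the smallest subspace $\f$ with $r\in\f\w\f$. For a classical $r$-matrix, $\f$ is a Lie subalgebra and $r^{-1}$ is a nondegenerate $2$-cocycle of $\f$, see \cite[Section II]{MMR}.

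Given a basis $x_1,\ldots,x_n$ of $W$, we set $E_i=x_i\p_i$. Integers $\gamma_1,\ldots,\gamma_n$ define a {\it $\gamma$-degree} on tensors, in which $x_i$ has degree $\gamma_i$ and $\p_i$ has degree $-\gamma_i$.

\subsection{Jordan decomposition}

\begin{theo}\label{Jordan}
For any classical $r$-matrix $r\in\g\w\g$, there are a basis of $W$, integers $\gamma_i$, and a skew-symmetric matrix $\lambda$, such that
$$r=r_0+r_+,\qquad r_0=\sum_{i,j}\lambda_{ij}E_i\otimes E_j,$$
where $r_+$ is a classical $r$-matrix that has only terms of positive $\gamma$-degree and is invariant under the carrier of $r_0$. Conversely, every such sum is a classical $r$-matrix.
\end{theo}

{\it Proof}. The closure of the $\op{GL}(W)$-orbit of $r$ contains a closed orbit $O$, which consists of classical $r$-matrices. By the Hilbert-Mumford criterion, \cite{Bi}, \cite{Ke}, there is a one-parameter subgroup $\gamma$ such that $r_0=\lim_{z\to0}\gamma(z)r$ exists and lies in $O$. Let $\f$ be the carrier of $r_0$.

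Split a composition series of the $\f$-module $W$, and let $\op{gr}Y$ be the block-diagonal part of $Y\in\f$. The tensor $(\op{gr}\otimes\op{gr})r_0$ is a limit of conjugates of $r_0$, so it lies in $O$. Its carrier is therefore conjugate to $\f$. As it is contained in $\op{gr}\f$, it equals $\op{gr}\f$ for dimension reasons. Hence $\f$ acts completely reducibly, and $\f=\mathfrak s\oplus\mathfrak z$, where $\mathfrak s$ is semisimple and the center $\mathfrak z$ consists of diagonalizable operators.

A classical argument, cf. \cite{Chu}, gives $\mathfrak s=0$. Indeed, the cocycle $\omega=r_0^{-1}$ vanishes on $[\mathfrak s,\mathfrak s]\times\mathfrak z$. By Whitehead's lemma, it reads $\omega(X,Y)=(Z,[X,Y])$ on $\mathfrak s$, where $Z\in\mathfrak s$ and $(.,.)$ is the Killing form. Thus $Z\in\ker\omega=0$, and then $\mathfrak s\subset\ker\omega=0$.

The group $\gamma$ fixes $r_0$, so it permutes the weight spaces of $\f$. Being connected, it preserves each of them. In a common eigenbasis of $\f$ and $\gamma$, the tensor $r_0$ has the announced form and $r=r_0+r_1+r_2+\ldots$, where $r_j$ has $\gamma$-degree $j$.

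It remains to make the $r_j$ invariant under $\f$. If $T\in\w\g$ has weight $\nu$, i.e. $[E_j,T]=\nu_jT$, then
$$[r_0,T]=Z_{\nu}\w T,\qquad Z_{\nu}:=\sum_{i,j}\lambda_{ij}\nu_jE_i,$$
and a nonzero $T$ is $\f$-invariant if and only if $Z_{\nu}=0$. Assume $r_1,\ldots,r_{j-1}$ invariant. Then $2[r_0,r_j]=-\sum_{0<a<j}[r_a,r_{j-a}]$ is invariant. So each weight component $r_{j,\nu}$ with $Z_{\nu}\neq0$ satisfies $Z_{\nu}\w r_{j,\nu}=0$, and reads $r_{j,\nu}=[r_0,X_{\nu}]$ with $X_{\nu}\in\g$ of weight $\nu$. Conjugation by $\exp\sum X_{\nu}$ removes these components and does not affect lower degrees. The process stops, as the $\gamma$-degrees in $\g\w\g$ are bounded. Finally $[r_0,r_+]=0$, so that $[r,r]=[r_+,r_+]$. This identity also proves the converse.\fin

\begin{cor}
An $r$-matrix induced tensor $\zL$ has a diagonal tensor in the closure of its orbit, and vanishes on a complex line. In particular, a quadratic Poisson tensor with closed orbit is $r$-matrix induced if and only if it is diagonal in some basis.
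\end{cor}

{\it Proof}. We have $\lim_{z\to0}\gamma(z)\zL=Jr_0$. If $\gamma_i$ is minimal, the terms $x_i^2\p_j\w\p_k$ have nonpositive $\gamma$-degree. They occur neither in $Jr_+$ nor in $Jr_0$, so $\zL$ vanishes on the $i$-th axis.\fin

\noindent{\bf Remark}. The Jacobian structure of a smooth ternary cubic vanishes only at the origin, so it is not $r$-matrix induced.

\section{Poisson cohomology as a Koszul homology}

For a quadratic Poisson tensor $\zL$, let ${\cal R}^{pd}$ be the space of $p$-vector fields whose coefficients are homogeneous of degree $d-n+p$. The differential $\p_{\zL}$ preserves $d$, which is the ``polynomial degree'' of \cite{AKMP}. The formal LP-cohomology is the product over $d\in\N$ of the cohomologies $LH^{*d}(\zL)$ of these finite-dimensional complexes. We set
$$P_d(s)=\sum_q\dim LH^{n-q,d}(\zL)\,s^q.$$

\subsection{Gaudin operators}

For $Y\in\g$, let $Y^{(l)}$ be the action of $Y$ on the $l$-th factor of $W^{\otimes d}$, and let $\Delta(Y)=\sum_lY^{(l)}$.

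\begin{defi}
The Gaudin operators of $r=\sum\alpha^{ab}Y_a\otimes Y_b\in\g\w\g$ are the endomorphisms
\begin{equation}\label{Gaudin}
H_l=\sum_{a,b}\alpha^{ab}\,Y_a^{(l)}\big(\Delta(Y_b)-\op{tr}Y_b\big),\qquad l\in\{1,\ldots,d\},
\end{equation}
of $W^{\otimes d}$.
\end{defi}

Thus $H_l=\sum_{l'\neq l}r^{ll'}+c^{(l)}$, where
$$c=\tfrac12\varrho-\tau,\qquad\varrho=\sum\alpha^{ab}[Y_a,Y_b],\qquad\tau=(\op{id}\otimes\op{tr})r.$$
The field $c$ is the curl of $Jr$, up to sign. Without this term, the next lemma is the well-known link between the Yang-Baxter equation and the Gaudin model, see \cite{Ch}.

\begin{lem}\label{Commute}
The operators $H_1,\ldots,H_d$ commute for every $d$ if and only if $r$ is a classical $r$-matrix.
\end{lem}

{\it Proof}. For $l\neq l'$, skew-symmetry of $r$ gives
$$[H_l,H_{l'}]=[r^{ll'},c^{(l)}+c^{(l')}]+\sum_{l''\neq l,l'}\op{CYB}(r)^{ll'l''}.$$
The cases $d=2,3$ show that commutation forces $\op{CYB}(r)=0$.

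Conversely, let $\op{CYB}(r)=0$. The trace of this equation over the third factor is $[r,\Delta(\tau)]=0$. Now write $r=\sum X_a\otimes X'_a$ and apply the Lie bracket to the last two factors of $\op{CYB}(r)$. By the Jacobi identity,
$$\sum[X_a,X_b]\otimes[X'_a,X'_b]+\sum X_a\otimes[X'_a,\varrho]=0.$$
The first sum is a symmetric tensor, and the skew-symmetric part of the second is $\frac12[r,\Delta(\varrho)]$. Hence $[r,\Delta(c)]=0$.\fin

\noindent{\bf Remark}. If $\f$ is the carrier of a classical $r$-matrix, these identities hold in the tensor powers of $\f$. So the operators (\ref{Gaudin}) commute on the tensor powers of any $\f$-module, $\op{tr}$ being still the trace on $W$.

\subsection{Reduction to a single Koszul complex}

Let $KH_*(\vec H,W^{\otimes d})$ be the homology of the Koszul complex
$$W^{\otimes d}\otimes\w\la\theta_1,\ldots,\theta_d\ra,\qquad\kappa=\sum_lH_l\otimes\p/\p\theta_l.$$
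The symmetric group $S_d$ acts on this complex by permuting simultaneously the tensor factors and the $\theta_l$. The passage from polynomials to tensors with their $S_d$-action is in the spirit of \cite{Sc}. The passage from multivectors to forms is the usual twisted Poincar\'e duality, cf. \cite{LR}.

\begin{theo}\label{Koszul}
Let $r$ be any classical $r$-matrix and $\zL=Jr$. For all $q$ and $d$,
$$LH^{n-q,d}(\zL)\simeq KH_q(\vec H,W^{\otimes d})^{S_d}.$$
\end{theo}

{\it Proof}. The Leibniz rule gives $\p_{\zL}C=\sum\alpha^{ab}Y_a\w L_{Y_b}C$. Set $\phi(C)=i_C(dx_1\w\ldots\w dx_n)$, with the convention $i_{Y\w C}=i_Yi_C$. This map identifies ${\cal R}^{n-q,d}$ with the space of forms $\Omega^q_d=S^{d-q}W\otimes\w^qW$. Since $\phi L_Y=(L_Y-\op{tr}Y)\phi$, we have
\begin{equation}\label{Forms}
\phi\,\p_{\zL}\phi^{-1}=\sum\alpha^{ab}\,i_{Y_a}(L_{Y_b}-\op{tr}Y_b).
\end{equation}
Define a map $\pi$ from the Koszul complex to $\Omega_d$ by
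$$\pi(f_1\otimes\ldots\otimes f_d\otimes\theta_{l_1}\ldots\theta_{l_q})=\Big(\prod_{l\notin\{l_1,\ldots,l_q\}}f_l\Big)\,df_{l_1}\w\ldots\w df_{l_q}.$$
The degree $q$ term of the Koszul complex is induced from the representation $W^{\otimes(d-q)}\otimes(W^{\otimes q}\otimes\op{sign})$ of $S_{d-q}\times S_q$. So $\pi$ identifies its coinvariants, and hence its invariants, with $\Omega^q_d$. Moreover,
$$L_Y\pi=\pi\,\Delta(Y),\qquad i_Y\pi=\pi\sum_lY^{(l)}\otimes\p/\p\theta_l.$$
Therefore $\pi$ intertwines $\kappa$ with the operator (\ref{Forms}). Lemma \ref{Commute} ensures that $\kappa^2=0$, and taking invariants commutes with homology.\fin

\subsection{Resonances}

\begin{defi}
A resonance of a skew-symmetric matrix $\lambda$ is a vector $\beta\in\N^n$ such that
$$\sum_j\lambda_{ij}(\beta_j-1)=0\quad\mbox{for all }i\in\op{supp}\beta=\{i:\beta_i>0\}.$$
We denote by $\op{Res}_d$ the set of resonances with $\sum_i\beta_i=d$.
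\end{defi}

By Theorem \ref{Jordan}, the next result applies to every $r$-matrix induced tensor. The case $\zL_+=0$ is due to Monnier and Hong, \cite{Mo}, \cite{Ho}.

\begin{theo}\label{Support}
Let $\zL=\sum_{i<j}\lambda_{ij}E_i\w E_j+\zL_+$ be a quadratic Poisson tensor, where $\zL_+$ has only terms of positive $\gamma$-degree. Then
$$LH^{*d}(\zL)\neq0\;\Longleftrightarrow\;LH^{nd}(\zL)\neq0\;\Longleftrightarrow\;\op{Res}_d\neq\varnothing,$$
and, coefficientwise,
$$P_d(s)\le\sum_{\beta\in\op{Res}_d}(1+s)^{|\op{supp}\beta|},$$
with equality if $\zL_+=0$. In particular, the formal LP-cohomology is finite-dimensional if and only if $\lambda$ has finitely many resonances.
\end{theo}

{\it Proof}. The forms of multidegree $\beta$ make up the space
$$x^{\beta}\cdot\w\la dx_i/x_i:i\in\op{supp}\beta\ra.$$
By Equation (\ref{Forms}), the differential $\kappa_0$ of the diagonal part of $\zL$ acts on it as the contraction with $\sum\lambda_{ij}(\beta_j-1)E_i$. This contraction vanishes if $\beta$ is a resonance, and is exact otherwise. The rest of the differential raises the $\gamma$-degree. Filtering $\Omega_d$ by this degree, we get the inequality.

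Suppose $\op{Res}_d\neq\varnothing$, and let $j$ be the smallest $\gamma$-degree of a monomial $x^{\beta}$, $\beta\in\op{Res}_d$. Denote by $F_j\subset\Omega_d$ the subcomplex of forms of $\gamma$-degree at least $j$. The complex $\Omega_d/F_j$ is acyclic, since its associated graded complex is. So $\Omega_d/F_{j+1}$ has the same homology as $(F_j/F_{j+1},\kappa_0)$, whose homology in form degree $0$ is nonzero. Finally, $LH^{nd}(\zL)=H_0(\Omega_d)$ maps onto $H_0(\Omega_d/F_{j+1})$.\fin

\section{Poisson cohomology associated with commuting vector fields}

\subsection{Block decomposition}

Let $A\subset\op{End}(W)$ be a commutative unital subalgebra, and let $r\in A\w A$. This covers all the tensors (\ref{srmi}). Write $A=A_1\oplus\ldots\oplus A_k$, where $A_i$ is local, with unit $e_i$, maximal ideal $\m_i$, and character $\chi_i$. Set $\m=\oplus_i\m_i$, $W_i=e_iW$, $n_i=\dim W_i$, and $\bn=(n_1,\ldots,n_k)$. There is a unique decomposition
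$$r=\sum_{i,j}\ell_{ij}\,e_i\otimes e_j+\sum_i(e_i\otimes v_i-v_i\otimes e_i)+\rho,$$
with $\ell_{ij}\in\C$, $v_i\in\m$, and $\rho=\sum\rho^{ab}y_a\otimes y_b\in\m\w\m$.

The Koszul complex is the sum of the subcomplexes built on the spaces $W_{i(1)}\otimes\ldots\otimes W_{i(d)}$, and $S_d$ permutes them. Fix $\bd=(d_1,\ldots,d_k)\in\N^k$, and set
$$I=\{i:d_i>0\},\quad M=\bigotimes_{i\in I}W_i^{\otimes d_i},\quad R=\bigotimes_{i\in I}A_i^{\otimes d_i},\quad\Gamma=\prod_{i\in I}S_{d_i}.$$
By Theorem \ref{Koszul},
$$P_d=\sum_{d_1+\ldots+d_k=d}P_{\bd},$$
where $P_{\bd}$ is the Poincar\'e polynomial of $KH_*(\vec H,M)^{\Gamma}$. On $M$, we have $\Delta(e_j)-\op{tr}e_j=d_j-n_j$, and $\op{tr}$ vanishes on $\m$. So $H_l$ acts as the element
\begin{equation}\label{Block}
H_l=u^{(l)}+\Delta(v_{i(l)})+\sum\rho^{ab}\,y_a^{(l)}\Delta(y_b)
\end{equation}
of the local ring $R$, where
$$u=\sum_j(d_j-n_j)\Big(\sum_i\ell_{ij}e_i-v_j\Big)\in A.$$
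We call $\bd$ {\it resonant} if $\chi_i(u)=\sum_j\ell_{ij}(d_j-n_j)$ vanishes for all $i\in I$. If $\bd$ is not resonant, some $H_l$ is invertible and $P_{\bd}=0$.

\subsection{Two lemmata on symmetric functions}

We write $p_j=\sum_lt_l^j$ for the power sums. If $B$ is a graded commutative differential algebra, $B\la\zeta\ra$ denotes the algebra obtained by adjoining exterior variables $\zeta$ of degree $1$ with prescribed boundaries.

\begin{lem}\label{Sym}
For $C=\C[t]/(t^m)$, we have
$$(C^{\otimes a})^{S_a}=\C[p_1,\ldots,p_a]/(p_m,\ldots,p_{m+a-1}).$$
This algebra is a complete intersection, and the $p_j$ with $1\le j\le\min(a,m-1)$ form a basis of its cotangent space.
\end{lem}

{\it Proof}. By averaging, a symmetric element of the ideal $(t_1^m,\ldots,t_a^m)$ reads $\sum g_lt_l^m$, where the family $(g_l)$ is equivariant. Such a family has the form $g_l=\sum_{j<a}c_jt_l^j$, with symmetric $c_j$. This gives the presentation, which has $a$ generators, $a$ relations, and finite dimension. For $j>a$, the expression of $p_j$ in $p_1,\ldots,p_a$ has no linear term, by homogeneity.\fin

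\begin{lem}\label{Fiber}
Let $1\le m\le\nu$, $d\ge1$, and $D=\C[t]/(t^{\nu})$. The homology of
$$\big(D^{\otimes d}\la\theta_1,\ldots,\theta_d\ra\big)^{S_d}\la\zeta_1,\ldots,\zeta_{\nu-1}\ra,\qquad\p\theta_l=t_l^m,\quad\p\zeta_j=p_j,$$
has Poincar\'e polynomial $(1+s)^{\nu-1+\min(d,m)}$.
\end{lem}

{\it Proof}. Set $C=\C[t]/(t^m)$ and $G=\C[t]\la\theta,\eta\ra$, with $\p\theta=t^m$ and $\p\eta=0$. There are $\C[t]$-linear quasi-isomorphisms
$$D\la\theta\ra\longleftarrow G\longrightarrow C\la\eta\ra,$$
given by $\eta\mapsto t^{\nu-m}\theta$ on the left and by $\theta\mapsto0$ on the right. Taking tensor powers, taking invariants, and adjoining the $\zeta_j$ preserve quasi-isomorphisms. So we must compute the Koszul homology of $p_1,\ldots,p_{\nu-1}$ on
$$T=\big(C\la\eta\ra^{\otimes d}\big)^{S_d}=\bigoplus_qS^{d-q}C\otimes\w^qC,$$
where the $q$-th summand has degree $q$. Let $\Pi_j$ be the Poincar\'e polynomial of the Koszul homology of $p_1,\ldots,p_j$ on $T$. If $j\ge\min(d,m-1)$, then $p_{j+1}$ lies in the ideal $(p_1,\ldots,p_j)$ of $(C^{\otimes d})^{S_d}$, so that $\Pi_{j+1}=(1+s)\Pi_j$. It therefore suffices to prove that $\Pi_d=(1+s)^{2d}$ if $d\le m$, and that $\Pi_{m-1}=(1+s)^{2m-1}$ if $d\ge m$.

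Let $d\le m$. We compute with $G^{\otimes d}$. The sequence $p_1,\ldots,p_d$ is regular in $\C[t_1,\ldots,t_d]$, and the quotient is the coinvariant algebra ${\cal C}$ of $S_d$. So $\Pi_d$ is the Poincar\'e polynomial of the homology of
$$\big({\cal C}\la\theta_1,\ldots,\theta_d,\eta_1,\ldots,\eta_d\ra\big)^{S_d}.$$
In ${\cal C}$ we have $\prod_l(z-t_l)=z^d$, hence $t_l^d=0$, and the differential vanishes. As ${\cal C}$ is the regular representation of $S_d$, we get $\Pi_d=(1+s)^{2d}$.

Let $d\ge m$, and let $S$ be the polynomial ring on $p_1,\ldots,p_{m-1}$. By Lemma \ref{Sym}, $S^aC\simeq(C^{\otimes a})^{S_a}$ is a quotient $S/\mathfrak a_a$. Being a complete intersection does not depend on the presentation \cite[Section 2.3]{BH}, so $\mathfrak a_a$ is generated by a regular sequence of length $m-1$. Setting variables to zero shows that $\mathfrak a_a\subset\mathfrak a_b$ for $a\ge b$. Furthermore, $\mathfrak a_b$ annihilates $\w^bC\subset C^{\otimes b}$.

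Let $M_q$ be the space $\w^qC$, on which we let $p_j$ act with the opposite sign. The Koszul homology of the operators $p_j\otimes1+1\otimes p_j$ on $S^{d-q}C\otimes\w^qC$ is $\op{Tor}^S(S/\mathfrak a_{d-q},M_q)$. Since $t^j$ is traceless on $C$, the pairing $\w^qC\times\w^{m-q}C\to\w^mC$ identifies $M_q$ with the transpose of the $S$-module $\w^{m-q}C$. Hence $M_q$ is annihilated by $\mathfrak a_{m-q}\supset\mathfrak a_{d-q}$. The Koszul resolution of $S/\mathfrak a_{d-q}$ now gives
$$\op{Tor}^S(S/\mathfrak a_{d-q},M_q)\simeq M_q\otimes\w\C^{m-1}.$$
Summing over $q\in\{0,\ldots,m\}$, we find $\Pi_{m-1}=(1+s)^m(1+s)^{m-1}$.\fin

\subsection{Powers of a cyclic matrix}

We say that $A$ is {\it cyclic} if $A=\C[Y]$, where the minimal polynomial of $Y$ has degree $n$. The powers $Y^0,\ldots,Y^{n-1}$ then satisfy the conditions of (\ref{srmi}), and $W_i\simeq A_i=\C[t_i]/(t_i^{n_i})$. The $n_i$ are the sizes of the Jordan blocks of $Y$.

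\begin{theo}\label{Cyclic}
Let $A$ be cyclic and let $\bd$ be resonant. Set
$$m_i=\dim A_i/uA_i,\qquad N=\sum_{i\in I}\min(d_i,m_i),\qquad Q=\bigoplus_{i\in I}\m_i/\big(u\m_i+\m_i^{d_i+1}\big).$$
Let $\delta$ be the codimension in $Q$ of the span of the images of the vectors $e_iu+d_iv_i$, $i\in I$. Then $P_{\bd}(0)\ge1+\delta$ and $P_{\bd}(1)\ge2^N$, and the following statements are equivalent:
\begin{description}
\item[(a)] $\delta=0$;
\item[(b)] $P_{\bd}(0)=1$;
\item[(c)] $P_{\bd}(s)=(1+s)^N$;
\item[(d)] $P_{\bd}(1)=2^N$.
\end{description}
\end{theo}

{\it Proof}. Here $M\simeq R$, so $P_{\bd}$ is the Poincar\'e polynomial of the homology of the differential algebra
$$B=\big(R\la\theta_1,\ldots,\theta_d\ra\big)^{\Gamma},\qquad\p\theta_l=H_l.$$

We first examine $H_0(B)=R^{\Gamma}/\p B_1$. Let $\mathfrak n$ be the maximal ideal of $R^{\Gamma}$. By Lemma \ref{Sym}, $\Delta$ induces an isomorphism
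$$\bigoplus_{i\in I}\m_i/\m_i^{d_i+1}\simeq\mathfrak n/\mathfrak n^2.$$
By the description of equivariant families used in that lemma, the $R^{\Gamma}$-module $B_1$ is generated by the elements $\xi(y)=\sum_ly^{(l)}\theta_l$, $y\in A$. Equation (\ref{Block}) gives
$$\p\xi(y)=\Delta(yu)+\sum_i\Delta(ye_i)\Delta(v_i)+\sum\rho^{ab}\Delta(yy_a)\Delta(y_b).$$
Modulo $\mathfrak n^2$, this is $\Delta(yu)$ if $y\in\m$, and $\Delta(e_iu+d_iv_i)$ if $y=e_i$, $i\in I$. So $H_0(B)$ is a local algebra whose cotangent space has dimension $\delta$. This proves that $P_{\bd}(0)\ge1+\delta$, and that (a) is equivalent to (b).

Now let $z_1,\ldots,z_{\varepsilon}$ be the elements $t_i^j$, with $i\in I$ and $1\le j<n_i$. Form the algebra
$$\tilde B=B\la\zeta_1,\ldots,\zeta_{\varepsilon}\ra,\qquad\p\zeta_b=\Delta(z_b).$$
By Equation (\ref{Block}), there are $c_b\in A$ such that $H_l=u^{(l)}+\sum_bc_b^{(l)}\Delta(z_b)$ for all $l$. The change of variables
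$$\theta'_l=\theta_l-\sum_bc_b^{(l)}\zeta_b$$
in $R\la\theta,\zeta\ra$ is $\Gamma$-equivariant, and $\p\theta'_l=u^{(l)}$. Since $e_iu$ is $t_i^{m_i}$ times a unit of $A_i$, a rescaling of the $\theta'_l$ identifies $\tilde B$ with the tensor product, over $i\in I$, of the algebras of Lemma \ref{Fiber} with parameters $(m,\nu,d)=(m_i,n_i,d_i)$. Hence the homology of $\tilde B$ has Poincar\'e polynomial $(1+s)^{\varepsilon+N}$.

By the long exact sequence of a cone, adjoining one variable $\zeta_b$ at most doubles the dimension of the homology. It doubles it only if $\Delta(z_b)$ acts by zero on this homology. So $2^{\varepsilon+N}\le2^{\varepsilon}P_{\bd}(1)$. In case of equality, the variable adjoined first has $\Delta(z_b)=0$ in $H_0(B)$. Any variable can be adjoined first, and the $\Delta(z_b)$ generate $\mathfrak n$. Thus (d) implies (b).

If (b) holds, then $\Delta(z_b)=\p\sigma_b$ with $\sigma_b\in B_1$. Replacing $\zeta_b$ by the cycle $\zeta_b-\sigma_b$, we get $\tilde B\simeq B\otimes\w\C^{\varepsilon}$. So $(1+s)^{\varepsilon}P_{\bd}=(1+s)^{\varepsilon+N}$, which is (c). Clearly (c) implies (d).\fin

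For $1\le i\le k$ and $n_j\ge2$, let $\mu_{ij}$ be the coefficient of $t_j$ in $v_i$.

\begin{cor}\label{Generic}
Let $A$ be cyclic.

\noindent(i) Suppose that the $\mu_{ij}$ are algebraically independent over $\Q$, or that $k=1$ and $\mu_{11}\neq0$. Whatever the other coefficients of $r$,
$$P_{\bd}(s)=(1+s)^{|I|}\quad\mbox{for every resonant }\bd\neq\bn.$$

\noindent(ii) We have $P_{\bn}(s)=(1+s)^n$ if and only if $v_1,\ldots,v_k$ span $\m$. This is generically the case if $n\le2k$, and never if $n>2k$.

\noindent(iii) Suppose that $k\ge2$, that the $\ell_{ij}$, $i<j$, are linearly independent over $\Q$, and that the $v_i$ span $\m$. Then the formal LP-cohomology has dimension $\binom np$ in exterior degree $p<n$, and dimension $2$ in exterior degree $n$.
\end{cor}

{\it Proof}. (i) Let $I'=\{j\in I:n_j\ge2\}$. For $j\in I'$, the coefficient of $t_j$ in $u$ is $u_j=\sum_i(n_i-d_i)\mu_{ij}\neq0$. So $m_i=1$ for all $i\in I$, whence $N=|I|$, and the $t_j$, $j\in I'$, form a basis of $Q$. The vectors $e_iu+d_iv_i$, $i\in I'$, have determinant $\det(u_j\delta_{ij}+d_i\mu_{ij})$ in this basis. This is a polynomial in the $\mu_{ij}$ with integer coefficients, and its value at $\mu_{ij}=\delta_{ij}$ is $\prod_{j\in I'}n_j$. So it does not vanish at algebraically independent values. For $k=1$ and $\bd\neq0$, it equals $n\mu_{11}$.

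(ii) For $\bd=\bn$, we have $u=0$, $N=n$, and $Q=\m$, which has dimension $n-k$.

(iii) If $\bd$ is resonant and $d_i>0$, then $d_j=n_j$ for all $j\neq i$. Exchanging the roles of $i$ and one such $j$, we get $\bd=\bn$. The only other resonant vector is $0$, and $P_0=1$.\fin

\subsection{Other commutative algebras}

Let $A$ be arbitrary again. In the next statement, $u$, $v_i$ and $\rho$ stand for their components over $A_I=\oplus_{i\in I}A_i$.

\begin{prop}\label{Tame}
Let $\bd$ be resonant. Suppose that $\rho$ has zero image in $\w^2(A_I/uA_I)$, and that $v_i=ua_i$ for $i\in I$, where $a_i\in A_I$ and $\det\big(\delta_{ij}+d_j\chi_j(a_i)\big)_{i,j\in I}\neq0$. Let $g_i$ be the dimension of the kernel of $u$ in $W_i$. Then
$$P_{\bd}(s)=\prod_{i\in I}\;\sum_{q=0}^{d_i}\binom{g_i}{q}\binom{g_i+d_i-q-1}{d_i-q}s^q.$$
\end{prop}

{\it Proof}. The tensor $\rho$ is a sum of terms $ua\otimes y-y\otimes ua$, with $a\in A_I$ and $y\in\m$. Equation (\ref{Block}) thus reads $H_l=\sum_{l'}U_{ll'}u^{(l')}$, where $U$ is a $\Gamma$-equivariant matrix over $R$. Modulo the maximal ideal of $R$, we have $U_{ll'}=\delta_{ll'}+\chi_{i(l')}(a_{i(l)})$. By the identity $\det(1+XY)=\det(1+YX)$, the determinant of this reduction is the one in the statement. So $U$ is invertible, and the Koszul complexes of the $H_l$ and of the $u^{(l)}$ are equivariantly isomorphic. The latter is the tensor product of the complexes $(u:W_i\to W_i)^{\otimes d_i}$. The invariant homology of such a factor, in degree $q$, is $S^{d_i-q}(\op{coker}u)\otimes\w^q(\ker u)$.\fin

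\noindent{\bf Remark}. Let $\zL={\cal E}\w Y$, where ${\cal E}$ is the Euler field and $Y$ is nilpotent with $g$ Jordan blocks. Then $k=1$, $\rho=0$, $v_1=Y$ and $u=(n-d)Y$. The proposition applies in every degree $d\neq0,n$, with $g_1=g$ and determinant $n/(n-d)$.

\section{Cohomology spaces of structures $\zL_3$, $\zL_9$ and $\zL_{10}$}

We use the normal forms of \cite[Theorem 2]{AKMP}.\\

\noindent{\bf Example 1.} For $\zL_3$, the algebra is cyclic, with $\bn=(2,1)$, $\ell_{21}=a$, $v_1=t_1$ and $v_2=-2t_1$. If $a\neq0$, Corollary \ref{Generic} (iii) gives the Betti numbers $1,3,3,2$. They agree with \cite[Section 6]{AKMP}.\\

\noindent{\bf Example 2.} For $\zL_9$, we have $A=\C[t]/(t^3)$ and $r=-\frac13\,1\w t+a\,t\w t^2$. By Corollary \ref{Generic} (i), $P_d=1+s$ for all $a$ and all $d\neq0,3$. For $d=3$, we have $\delta=1$ in Theorem \ref{Cyclic}, so $\dim LH^{3,3}(\zL_9)\ge2$. The list stated without proof in the arXiv version of \cite[Section 6]{AKMP} has two generators for each $LH^{2,d}$, $d\ge5$, and a single one for $LH^{3,3}$. It must be amended on both points.\\

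\noindent{\bf Example 3.} Theorem \ref{Koszul} is also effective when the fields do not commute. Let $W=\C[t]/(t^n)$, $h=t\,d/dt+a$, and $r=t\otimes h-h\otimes t$. As $[h,t]=t$, this is a classical $r$-matrix. The tensors $Jr$ are those of Lecoutre and Sierra \cite{LS}. For $n=3$, they give, up to a factor, the structures $\zL_{10}$ that are not {\small SRMI}. We claim that
$$P_d(s)=1+s\qquad\mbox{if }a\notin\Q\mbox{ and }d\neq0,n.$$

Replace $W$ by its resolution $\C[t]\la\eta\ra$, $\p\eta=t^n$, where $\eta$ has weight $n$ and $h$ acts on elements of weight $j$ by $j+a$. By the remark after Lemma \ref{Commute}, the operators
$$H_l=t_l\big(\Delta(h)-\op{tr}h\big)-h^{(l)}p_1,\qquad\op{tr}h=na+\textstyle\binom n2,$$
commute on each summand $F=\C[t_1,\ldots,t_d]\,\eta_{l_1}\ldots\eta_{l_q}$ of the $d$-th tensor power. Their sum is $-(1+\op{tr}h)p_1$, and, for $f\in F$ of weight $j$,
$$H_lf\equiv\Big(j-1+(d-n)a-\textstyle\binom n2\Big)t_lf\pmod{p_1F}.$$
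Both scalar factors are nonzero, so $\sum H_lF=\sum t_lF$. Hence $F$ is a cyclic graded module over the polynomial ring in the $H_l$, and its Hilbert series shows that it is free. It follows that $KH_*(\vec H,W^{\otimes d})\simeq\w\la\eta_1,\ldots,\eta_d\ra$. The invariants of this algebra are spanned by $1$ and $\sum\eta_l$.

\section{Cohomological phenomena}

For an $r$-matrix induced tensor, the diagonal part of the $r$-matrix decides in which degrees cohomology occurs, and the top cohomology space detects all these degrees. The nilpotent part only affects the dimensions. For a cyclic algebra, Theorem \ref{Cyclic} shows that a one-dimensional top space determines all the other Betti numbers of a resonance.

At the resonances with $\delta>0$, we have no general closed formula: the answer is the homology of the finite complex defined by (\ref{Block}). For generic coefficients, only $\bd=\bn$ can be of this kind, and only if $n>2k$. For special coefficients, these resonances contain a classical hard problem.

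Let $G\subset\C^b$ be a subspace with basis $g^1,\ldots,g^m$. It acts on $\C[x_1,y_1,\ldots,x_b,y_b]$ by $y_i\mapsto y_i+g_ix_i$, $g\in G$. This is Nagata's action. On $\C^{2b+m}$, consider
$$\zL_G=\sum_{j=1}^mz_j\p_{z_j}\w X_j,\qquad X_j=\sum_{i=1}^bg^j_i\,x_i\p_{y_i}.$$
This tensor is of type (\ref{srmi}). It comes from a cyclic algebra with $b$ blocks of size $2$ and $m$ blocks of size $1$.

\begin{prop}
The algebra of polynomial Casimirs of $\zL_G$ is the ring of invariants $\C[x,y]^G$.
\end{prop}

{\it Proof}. We have $\p_{\zL_G}f=\sum_j(X_jf)\,z_j\p_{z_j}-\sum_j(z_j\p_{z_j}f)\,X_j$. The $2m$ fields $z_j\p_{z_j}$, $X_j$ are linearly independent at a general point. So $f$ is a Casimir if and only if it is independent of $z$ and annihilated by the $X_j$.\fin

Mukai \cite{Mu} proved that, for a general $G$ of codimension $b-m\ge3$, the ring $\C[x,y]^G$ is the total coordinate ring of the blow-up of $\mathbb P^{b-m-1}$ at $b$ general points, and that it is not finitely generated for $b=9$, $m=3$. Hence there is a {\small SRMI} tensor in dimension $21$ whose algebra of polynomial Casimirs is not finitely generated. Moreover, a formula for the multigraded pieces of $LH^0$, valid for all {\small SRMI} tensors, would give the dimension of every linear system of hypersurfaces with assigned multiplicities at general points.

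\end{document}
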